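\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\bdn}{bdn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Discrete sets in OAGs of finite burden]{Gaps and return times of discrete sets in ordered Abelian groups of finite burden}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Dolich and Goodrick on definably complete expansions of ordered Abelian groups. The first bounds the burden from below in terms of the iterated difference sets of a discrete definable set (Theorem~\ref{A}). The second says that, for densely ordered groups of burden $2$, all discrete definable unary sets are definable in a single model of the theory of $\langle \RR;+,<,\ZZ\rangle$ (Theorem~\ref{B}). The proofs rest on one inequality for the burden of intervals and on the stabilization of a bounded sequence of return times.
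\end{abstract}

\maketitle

\section{Introduction}

This article concerns the discrete sets definable in an expansion $\mc{R}=\langle R;+,<,\ldots\rangle$ of an ordered Abelian group of finite burden. When $\mc{R}$ is divisible and dp-minimal, all such sets are finite \cite{Goodrick}. Infinite ones appear in dp-rank $2$, the basic example being $\langle \RR;+,<,\ZZ\rangle$. Dolich and Goodrick showed that in strong Archimedean groups they are finite unions of points and arithmetic progressions \cite{DGstrong}. In \cite{DG} they replaced the Archimedean hypothesis by definable completeness and a bound on the burden. Our purpose is to give simpler proofs of the two main theorems of that paper.

The first theorem, proved in Section 2, is about the set $D'$ of distances between consecutive points of a discrete set $D$. Put $D^{(0)}=D$ and $D^{(k+1)}=(D^{(k)})'$.

\begin{thm}[{\cite[Theorem 1.1]{DG}}]\label{A}
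Let $\mc{R}$ be a definably complete expansion of an ordered Abelian group. If $D^{(n)}$ is infinite for some discrete definable $D\subseteq R$, then $\mc{R}$ has burden at least $n+1$, and at least $n+2$ if its order is dense.
\end{thm}

The original proof refines a matrix of discrete sets until it obtains $n+1$ sets whose sumset is lexicographically ordered, and then builds an inp-pattern on the sumset. We instead estimate the burden of the interval $[0,\ell)$ as a function of $\ell$. One inequality (Lemma~\ref{gap}), applied $n+1$ times, gives the theorem.

The second theorem, proved in Section 3, describes the discrete sets completely in burden $2$.

\begin{thm}[{\cite[Theorem 1.3]{DG}}]\label{B}
Let $\mc{R}$ be a definably complete expansion of a densely ordered Abelian group. Assume that $\mc{R}$ has burden $2$ and defines an infinite discrete subset of $R$. Then for some $G\subseteq R$:
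\begin{enumerate}
\item $\langle R;+,<,G\rangle\equiv\langle\RR;+,<,\ZZ\rangle$;
\item every discrete subset of $R$ definable in $\mc{R}$ is definable in the structure $\langle R;+,<,G\rangle$;
\item if $\mc{R}$ has dp-rank $2$, the same holds for every subset of $R$ definable in $\mc{R}$.
\end{enumerate}
\end{thm}

The main work is to write a discrete set $D$ as a finite union of progressions. In \cite[Section 3.1]{DG} this is done when $D'$ lies in one Archimedean class, by classifying the definable subsets of $D$, counting recurrent words, and inducting on the number of periodic types. Two double inductions in \cite[Section 3.2]{DG} then reduce the general case to that one. We replace both stages by a single argument at a nonalgebraic point $a\in D$. As $n$ grows, the first return time of the configuration of length $n$ seen at $a$ is nondecreasing and ranges over a finite set. Its final value is the step of a progression through $a$, and compactness finishes the proof. For clause (3), the original proof quotes a theorem from \cite{DGtop}, obtained there from Shelah expansions and a theorem of Simon \cite[Theorem 3.6]{Simon}. We give a direct argument using Neumann's covering lemma.

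No result of \cite{DGstrong}, \cite{DGtop} or \cite{DG} is assumed, but several ideas come from them. Lemma~\ref{gap} is a quantitative form of the construction in \cite[Lemma 2.2]{DGtop} and \cite[Theorem 2.14]{DG}. Bounding the gaps between occurrences of a configuration, uniformly in the configuration, is the method of \cite{DGstrong} and \cite[Section 3.1]{DG}; it has antecedents in Michaux and Villemaire \cite{MV} and Morse and Hedlund \cite{MH}. Walsberg \cite{Walsberg} passes from local to global periodicity in discretely ordered dp-minimal groups by a step similar to the end of our proof of Theorem~\ref{prog}. Our Section 3.2 is a condensed version of the construction in \cite[Section 3.3]{DG}. The use of translates and divisibility in Section 3.3 follows \cite{Simon}.

\subsection{Conventions and background}

Throughout, $\mc{R}$ is an expansion of an ordered Abelian group (OAG) in a language $\mc{L}$. It is \emph{definably complete}: each nonempty definable subset of $R$ that is bounded above has a supremum in $R$. We fix an $(|R|+|\mc{L}|)^+$-saturated elementary extension $\mc{U}$ and, except where we say otherwise, interpret formulas in $\mc{U}$. \emph{Definable} allows parameters from $U$, and \emph{$R$-definable} allows parameters from $R$. Note that a finite $R$-definable set is contained in $R$.

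\begin{definition}
An \emph{inp-pattern of depth $n$ in} a definable set $X\subseteq U$ is an array $(A_{ij}: i<n,\ j<\omega)$ of subsets of $U$ such that:
\begin{enumerate}
\item each row $(A_{ij}:j<\omega)$ is drawn from one definable family and is $k$-inconsistent for some $k$;
\item $X\cap\bigcap_{i<n}A_{i,f(i)}\neq\emptyset$ for every $f:\{0,\ldots,n-1\}\to\omega$.
\end{enumerate}
We write $\bdn(X)\in\NN\cup\{\infty\}$ for the supremum of these depths. The \emph{burden} of $\mc{R}$ is $\bdn(U)$. For $\ell>0$ put
\[\beta(\ell)=\bdn([0,\ell)).\]
\end{definition}

Burden is monotone under inclusion and invariant under translation, and infinite sets have burden at least $1$. These are the external results that we use.

\begin{fact}\label{facts}
\begin{enumerate}
\item \cite[Proposition 2.2]{Miller} A definably complete densely ordered Abelian group is divisible.
\item \cite[Appendix]{Miller} If $R$ is a divisible OAG, $G$ is a subgroup with least positive element $\tau$, and $R=G+[0,\tau)$, then $\langle R;+,<,G\rangle\equiv\langle\RR;+,<,\ZZ\rangle$.
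\item \cite{Adler,Guide} A theory of dp-rank $2$ is NIP and has burden $2$. In an NIP theory, the truth value of $\varphi(b,t_i)$ is eventually constant for every formula $\varphi$, every $b$ and every indiscernible sequence $(t_i:i<\omega)$.
\item \cite{Neumann} No group is a finite union of cosets of subgroups of infinite index.
\end{enumerate}
\end{fact}

\section{Gaps and Difference Sets}

In this section we prove Theorem~\ref{A}. The order may be dense or discrete. The theorem is trivial if $\bdn(U)=\infty$, so we make the following assumption.

\begin{ass}
$\mc{R}$ has finite burden.
\end{ass}

\begin{definition}
A \emph{gap} of a definable set $X\subseteq U$ is an interval $[a,b)$, where $a<b$ are consecutive points of the closure of $X$. Its \emph{length} is $b-a$. We write $X'$ for the set of lengths of gaps of $X$.
\end{definition}

Distinct gaps are disjoint. By definable completeness, a gap starts at each nonmaximal point of a discrete definable set $D$. So an interval containing infinitely many points of $D$ contains infinitely many gaps of $D$. If $D$ is also closed, then $D'$ is the difference set of the introduction, and every nonempty definable subset of $D$ that is bounded below (above) has a least (greatest) element.

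\begin{lem}\label{gap}
Let $X$ be definable and let $I$ be an interval, possibly $U$, that contains infinitely many gaps of $X$. Then infinitely many of these gaps have length at least $\ell$ for some $\ell>0$, and for every such $\ell$,
\[\bdn(I)\geq\beta(\ell)+1.\]
\end{lem}

\begin{proof}
The existence of $\ell$ follows from saturation. Let $[a_j,b_j)$, $j<\omega$, be distinct gaps in $I$ of length at least $\ell$. Define $\rho(x)=x-a$ if $x$ lies in a gap $[a,b)$ of $X$, and $\rho(x)=0$ otherwise. Given an inp-pattern in $[0,\ell)$, take its preimage under $\rho$ and add the row $([a_j,b_j):j<\omega)$. Each row is still $k$-inconsistent for some $k$. If $u\in[0,\ell)$ lies on a path through the old pattern, then $a_j+u$ lies in $[a_j,b_j)$ and $\rho(a_j+u)=u$. So the new array is an inp-pattern in $I$.
\end{proof}

\begin{cor}\label{short}
Suppose that $\beta(\ell)$ is the least value of $\beta$. Then no interval $[c,c+\ell)$ contains infinitely many gaps of a definable set, or infinitely many points of a discrete definable set.
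\end{cor}

\begin{proof}
Otherwise Lemma~\ref{gap} gives $\ell'>0$ with $\beta(\ell)\geq\beta(\ell')+1$.
\end{proof}

The next lemma is a special case of \cite[Corollaries 2.13 and 2.17]{DGstrong}. In finite burden it has a quick proof.

\begin{lem}\label{closed}
If $D$ is discrete and definable, then $D$ is closed and $D'$ is discrete.
\end{lem}

\begin{proof}
We may assume that the order is dense. Choose $\ell$ minimizing $\beta$. By Corollary~\ref{short}, $D$ meets each interval $J=[c,c+\ell)$ in a finite set, so $D$ is closed. It remains to show that $D'\cap J$ is finite.

For $a\leq b$ in $D$ let $E_{a,b}=(D\cap[a,b])'\cap J$. The finite sets in this family have size at most some $N$, since otherwise saturation would give an infinite discrete definable subset of $J$. Suppose $D'\cap J$ is infinite. Then we can fix $a$ and take the least $b$ with $|E_{a,b}|>N$. Replacing $b$ by its predecessor in $D$ removes at most one element of $E_{a,b}$. Thus $|E_{a,b}|=N+1$, a contradiction.
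\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $e=1$ if the order is dense and $e=0$ otherwise, so that $\beta(\ell)\geq e$ for all $\ell>0$. By Lemma~\ref{closed}, every $D^{(k)}$ is closed and discrete. By downward induction on $k\leq n$ we find $\ell_k>0$ such that
\[
D^{(k)}\text{ has infinitely many gaps of length}\geq\ell_k,\quad \beta(\ell_k)\geq n-k+e.
\]
Since $D^{(n)}$ is infinite, Lemma~\ref{gap} provides $\ell_n$.

Given $\ell_k$ with $k\geq 1$, let $A$ be the set of left endpoints of the gaps of $D^{(k)}$ of length at least $\ell_k$. This is an infinite definable set of positive elements. By saturation, some $\ell_{k-1}\in A$ has infinitely many elements of $A$ on each side. The elements below it give $\beta(\ell_{k-1})\geq\beta(\ell_k)+1$, by Lemma~\ref{gap}. The elements above it are lengths of gaps of $D^{(k-1)}$. This completes the induction.

A last application of Lemma~\ref{gap} gives $\bdn(U)\geq\beta(\ell_0)+1\geq n+1+e$.
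\end{proof}

\section{Discrete Sets in Burden $2$}

In this section we prove Theorem~\ref{B}.

\begin{ass}
$\mc{R}$ is densely ordered and has burden $2$, and $D_0$ is an infinite discrete $R$-definable set.
\end{ass}

Thus $R$ is divisible, by Fact~\ref{facts}(1). Theorem~\ref{A}, applied to $\mc{U}$, shows that \emph{$D'$ is finite for every discrete definable $D$}. Such sets are closed by Lemma~\ref{closed}, so a union of two of them is discrete.

\begin{definition}
For $t>0$, a \emph{$t$-progression} is a nonempty discrete definable set all of whose gaps have length $t$. We call $t$ its \emph{step}.
\end{definition}

Singletons count as progressions. The infinite progressions are the pseudo-arithmetic sets of \cite{DG}. Our first goal is the following result, which is \cite[Theorem 3.2]{DG}.

\begin{thm}\label{prog}
Every discrete $R$-definable set is a finite union of $R$-definable progressions.
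\end{thm}

We prove this first, then construct $G$, and finally turn to dp-rank $2$.

\subsection{Proof of Theorem~\ref{prog}}

Since $D_0'$ is finite, there is a largest $\eta\in R$ that is the length of infinitely many gaps of $D_0$. Only finitely many gaps of $D_0$ are longer. The next lemma says that $\eta$ sets the scale for all discrete sets.

\begin{lem}\label{scale}
\begin{enumerate}
\item $\beta(\eta)=1$. Every discrete definable set meets every interval $[c,c+n\eta]$, $n\in\NN$, in a finite set.
\item For each definable family of discrete sets there is $N\in\NN$ such that no member has more than $N$ gaps longer than $N\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Lemma~\ref{gap}, applied to $D_0$, gives $\beta(\eta)+1\leq 2$. So $\beta(\eta)=1$ is the least value of $\beta$, and Corollary~\ref{short} applies.

(2) If not, saturation gives an element $\ell$ greater than every $n\eta$ and a member of the family with infinitely many gaps of length at least $\ell$. Then $\beta(\ell)=1$ by Lemma~\ref{gap}. But $D_0$ has arbitrarily long finite runs of consecutive gaps of length at most $\eta$. By saturation, some interval $[c,c+\ell)$ contains infinitely many points of $D_0$. This contradicts Corollary~\ref{short}.
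\end{proof}

\begin{proof}[Proof of Theorem~\ref{prog}]
Let $D$ be discrete and $R$-definable. By saturation it is enough to show that each $a\in D$ lies in an $R$-definable progression contained in $D$. If $a\in R$, take $\{a\}$. So assume that $a\notin R$; then $a$ lies in no finite $R$-definable set.

For $n\in\NN$ put
\[W_n(x)=(D-x)\cap[0,n\eta],\qquad P_n=\{x\in D: W_n(x)=W_n(a)\}.\]
The set $W_n(a)$ is finite by Lemma~\ref{scale}(1). Its elements are finite sums of elements of $D'\subseteq R$, so $P_n$ is $R$-definable. Moreover, all the $P_n$ belong to one definable family of subsets of $D$, with $a$ and $n\eta$ as the parameters. Let $N$ be given by Lemma~\ref{scale}(2) for this family.

The maximum of $P_n$, if there is one, and the left endpoints of its gaps longer than $N\eta$ form a finite $R$-definable set. Hence $a$ has a successor $a+t_n$ in $P_n$, and $t_n\leq N\eta$. The \emph{return times} $t_n$ are nondecreasing, because $P_{n+1}\subseteq P_n$, and they lie in the finite set $W_N(a)$. So there are $m\in\NN$ and $t\in R$ with $t_n=t$ for all $n\geq m$.

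Let $P=P_m$ and $C=\bigcup_{n\in\NN}[a,a+n\eta]$. Since $W_n(a+t)=W_n(a)$ for all $n\geq m$, we have
\[x\in D\iff x+t\in D\qquad(x\in C).\]
Membership of $x$ in $P$ depends only on $W_m(x)$, so the same equivalence holds for $P$. As $P\cap[a,a+t)=\{a\}$, the points $a,a+t,a+2t,\ldots$ are consecutive in $P$. By Lemma~\ref{scale}(1), they exhaust $P\cap C$.

Now let $B$ be the set of points of $P$ at which no gap of $P$ of length $t$ starts. This set is discrete, $R$-definable and disjoint from $C$. Let $I$ be the largest open interval that contains $a$ and misses $B$. Then $I\supseteq C$. So $I$ is either unbounded or the interior of a gap of $B$ longer than every $n\eta$. By Lemma~\ref{scale}(2), applied to $B$, the endpoints of $I$ lie in a finite $R$-definable set or are $\pm\infty$. Therefore $P\cap I$ is an $R$-definable $t$-progression containing $a$.
\end{proof}

\subsection{Constructing the group $G$}

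We need two observations about progressions.

\begin{lem}\label{rational}
The steps of any two infinite progressions are rational multiples of each other.
\end{lem}

\begin{proof}
Let $P$ and $Q$ be infinite progressions with steps $s\leq t$. After translating and reflecting each of them, we may assume that $\NN s\subseteq P$ and $\NN t\subseteq Q$. By Lemma~\ref{scale}(2), $t\leq N\eta$ for some $N$. So by Lemma~\ref{scale}(1), for each $n\in\NN$ there is a least $k_n\in\NN$ with $k_ns>nt$. Since $k_ns\leq nt+s\leq(n+1)t$, the point $k_ns$ is the successor of $nt$ in $P\cup Q$. As $(P\cup Q)'$ is finite, $k_ns-nt=k_ms-mt$ for some $m\neq n$. Hence $t\in\QQ s$.
\end{proof}

\begin{lem}\label{union}
If two $t$-progressions $P$ and $Q$ share a point $a$, then $P\cup Q$ is a $t$-progression.
\end{lem}

\begin{proof}
It suffices to show that one of $P,Q$ contains the other on $[a,\infty)$; the argument on $(-\infty,a]$ is symmetric. If they differ there, let $x>a$ be the least point of difference, say $x\in P\setminus Q$. Its predecessor $x-t$ in $P$ is at least $a$, so it lies in $Q$. Since $x\notin Q$, we must have $x-t=\max Q$. Thus $Q\cap[a,\infty)\subseteq P$.
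\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(1) and (2)]
In this proof we work in $\mc{R}$, and all progressions are $R$-definable. By Theorem~\ref{prog}, $D_0$ contains an infinite progression. Let $\tau\in R$ be its step.

By Lemma~\ref{union}, lying in a common $\tau$-progression is an equivalence relation on $R$. It is translation invariant, so its classes are the cosets of a subgroup $H$. The least positive element of $H$ is $\tau$. Every point in the convex hull of a $\tau$-progression $P$ lies in $P+[0,\tau)$, so the convex hull $K$ of $H$ equals $H+[0,\tau)$.

Being a convex subgroup, $K$ is a $\QQ$-subspace of $R$. Write $R=K\oplus V$ and put $G=H+V$. Then $G\cap K=H$, so $\tau$ is the least positive element of $G$. Also $R=G+[0,\tau)$. Fact~\ref{facts}(2) now gives (1).

Let $P$ be a $\tau$-progression, let $a\in P$, and let $I$ be the convex hull of $P$, which is an interval by definable completeness. We have $P\subseteq a+G$ and $I\subseteq P+[0,\tau)$, while $G\cap[0,\tau)=\{0\}$. Hence
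\[P=(a+G)\cap I,\]
and $P$ is definable in $\langle R;+,<,G\rangle$. By Lemma~\ref{rational}, every infinite progression is a rational multiple of a $\tau$-progression, so it too is definable there. Thus (2) follows from Theorem~\ref{prog}.
\end{proof}

\subsection{Unary sets in dp-rank $2$}

It remains to exclude sets that are dense and codense in an interval. We work in $\mc{U}$ again.

\begin{lem}\label{dense}
Suppose that $\mc{R}$ is NIP and that an $R$-definable set $X$ is dense and codense in a nonempty open interval $J$ with endpoints in $R$. Then $\bdn(J)\geq2$.
\end{lem}

\begin{proof}
Choose pairwise disjoint open intervals $I_j\subseteq J$, $j<\omega$, with endpoints in $R$, and points $a_j\in I_j\cap R$. Let $\mu$ be the set of $x\in U$ with $|x|<r$ for all positive $r\in R$. This is a nonzero divisible convex subgroup, and $a_j+\mu\subseteq I_j$.

Let $\Gamma_j\leq\mu$ be the stabilizer of $X\cap(a_j+\mu)$ under translation. The coset $a_j+\mu$ meets both $X$ and its complement, so $\Gamma_j\neq\mu$. Since $\mu$ is divisible, $\Gamma_j$ has infinite index. By Fact~\ref{facts}(4), for each $n$ we can successively choose $t_0,t_1,\ldots\in\mu$ that are pairwise incongruent modulo each of $\Gamma_0,\ldots,\Gamma_n$. Then for all $i<k$ and $j\leq n$,
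\begin{equation}\label{meet}
\bigl((X+t_i)\mathbin{\triangle}(X+t_k)\bigr)\cap I_j\neq\emptyset.
\end{equation}
By Ramsey's theorem and compactness, some $R$-indiscernible sequence $(t_i:i<\omega)$ satisfies (\ref{meet}) for all $i<k$ and all $j<\omega$.

Put $Y_i=(X+t_{2i})\mathbin{\triangle}(X+t_{2i+1})$. By Fact~\ref{facts}(3), no point lies in every $Y_i$. By saturation and indiscernibility, $(Y_i:i<\omega)$ is $k$-inconsistent for some $k$. So the rows $(I_j)$ and $(Y_i)$ form an inp-pattern of depth $2$ in $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(3)]
Suppose that $\mc{R}$ has dp-rank $2$, so that it is NIP. Let $X$ be an $R$-definable unary set, with topological boundary $B$. If $B$ had interior, then $X$ would be dense and codense in an interval with endpoints in $R$ and length less than $\eta$. This is impossible by Lemma~\ref{dense}, since $\beta(\eta)=1$.

So $B$ is closed with empty interior. By definable completeness, a gap of $B$ lies between any two of its points. Corollary~\ref{short} then shows that $B$ meets each interval $[c,c+\eta)$ in a finite set. Hence $B$ is discrete.

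Again by definable completeness, an open interval that misses $B$ is either contained in $X$ or disjoint from it. Let $B_1\subseteq B$ be the set of left endpoints of those gaps of $B$ whose interior lies in $X$. Then $X$ is the union of $B\cap X$, the interiors of the gaps of $B$ that start in $B_1$, and at most two unbounded intervals with endpoints in $R\cup\{\pm\infty\}$. The same description holds in $\mc{R}$. There the discrete sets $B$, $B\cap X$ and $B_1$ are definable in $\langle R;+,<,G\rangle$ by (2), and therefore so is $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adler} H. Adler, \emph{Strong theories, burden, and weight}, unpublished notes, 2007.

\bibitem{DGstrong} A. Dolich and J. Goodrick, \emph{Strong theories of ordered Abelian groups}, Fund. Math. \textbf{236} (2017), 269--296.

\bibitem{DGtop} A. Dolich and J. Goodrick, \emph{Topological properties of definable sets in ordered Abelian groups of burden 2}, arXiv:2207.08741.

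\bibitem{DG} A. Dolich and J. Goodrick, \emph{Discrete sets definable in strong expansions of ordered Abelian groups}, J. Symb. Log., published online December 2024. Numbering follows arXiv:2208.06929.

\bibitem{Goodrick} J. Goodrick, \emph{A monotonicity theorem for dp-minimal densely ordered groups}, J. Symb. Log. \textbf{75} (2010), 221--238.

\bibitem{MV} C. Michaux and R. Villemaire, \emph{Presburger arithmetic and recognizability of sets of natural numbers by automata: new proofs of Cobham's and Semenov's theorems}, Ann. Pure Appl. Logic \textbf{77} (1996), 251--277.

\bibitem{Miller} C. Miller, \emph{Expansions of dense linear orders with the intermediate value property}, J. Symb. Log. \textbf{66} (2001), 1783--1790.

\bibitem{MH} M. Morse and G. A. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. \textbf{60} (1938), 815--866.

\bibitem{Neumann} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

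\bibitem{Simon} P. Simon, \emph{On dp-minimal ordered structures}, J. Symb. Log. \textbf{76} (2011), 448--460.

\bibitem{Guide} P. Simon, \emph{A Guide to NIP Theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{Walsberg} E. Walsberg, \emph{Dp-minimal expansions of discrete ordered abelian groups}, arXiv:1903.06222.

\end{thebibliography}

\end{document}
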